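\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hor}{\chi_{\mathrm{horiz}}}
\newcommand{\rad}{\rho_{\mathcal{M}_\tau}}

\begin{document}

\title{Sharp criteria for maximal Fermi charts\\
of inertial observers in expanding universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is found for the region inside the event horizon of a comoving observer, in a flat or open expanding Robertson-Walker spacetime, to be the domain of a maximal Fermi chart: the proper radius of the Fermi spaceslices must be finite and nondecreasing. This replaces Klein's sufficient condition $a\ddot a/\dot a^2\le1$ and allows arbitrarily large values of that ratio. For every expanding scale factor, a maximal chart is constructed that contains almost every event inside the horizon. Observers with peculiar velocity are then treated. In a big bang model, no Fermi chart of such an observer contains the observer's entire past. For matter obeying the strong energy condition and a cosmological constant $\Lambda\ge0$, it is proved that the Fermi spaceslices of a geodesic observer foliate an open set exactly when the conserved peculiar momentum is at most $\int_0^\infty(1-\sqrt{\Lambda/3}/H)\,da$. When there is a particle horizon, that open set is the observer's past with an explicit two-dimensional region removed.
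\end{abstract}

\section{Introduction}

A freely falling observer can label a distant event by means of a spacelike geodesic that leaves the worldline at right angles and passes through the event. The labels obtained in this way are Fermi coordinates \cite{MM}. They underlie intrinsic definitions of relative velocity \cite{bolos} and observer-based descriptions of horizons \cite{CF}, so it is important to know how far they extend.

Let $\gamma(\tau)$ be an inextendible timelike geodesic, parametrized by proper time, in a spacetime $\M$. Its \emph{Fermi map} is
\begin{equation}
\Phi(\tau,v)=\exp_{\gamma(\tau)}v,\qquad v\perp\dot\gamma(\tau),
\end{equation}
on the set $\D$ of all pairs for which the right side exists. Fixing $\tau$ gives the Fermi spaceslice $\M_\tau$. Fermi coordinates are obtained by inverting $\Phi$ and expanding $v$ in a parallel frame.

For a comoving observer in a Robertson-Walker spacetime with scale factor $a(t)$, Klein and Randles \cite{KR} proved that these coordinates are global if $a$ is increasing and unbounded and $\ddot a\le0$. Bol\'os, Havens and Klein \cite{BHK} showed that for $a=t^\alpha$, $\alpha>1$, they cover the region inside the event horizon. Klein \cite{klein} obtained the latter conclusion for all increasing, unbounded big bang scale factors with
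\begin{equation}\label{klein}
\frac{a\ddot a}{\dot a^2}\le1 .
\end{equation}
This appears to be the most general result available, and it is the one used in later work \cite{CF,KRe}. With \eqref{klein} and a lower bound on the same ratio, the proper radius $\rad$ of $\M_\tau$ is also known to increase with $\tau$ \cite{klein,KRe}. Exact Fermi coordinates in de Sitter space are given in \cite{CM}. For observers who move relative to the Hubble flow in a general cosmology, Mashhoon \cite{mashhoon} has computed the Fermi metric to second order in the distance. We know of no global result for such observers.

We show first that monotonicity of the radius is exactly the right hypothesis. By Theorem \ref{main}, the region inside the event horizon of a comoving observer is the domain of a maximal Fermi chart if and only if
\begin{equation}\label{radius}
\rad=\int_{t_-}^{\tau}\frac{a(u)\,du}{\sqrt{a^2(\tau)-a^2(u)}}
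\quad\text{is finite and nondecreasing,}
\end{equation}
where $t_-$ is the initial cosmological time. Neither a big bang nor an energy condition is assumed. Even when \eqref{radius} fails, a maximal chart contains almost every event of that region (Theorem \ref{always}).

We then consider a geodesic observer with conserved peculiar momentum $p>0$ per unit mass, in a model with a big bang. No Fermi chart contains the whole chronological past $I^-(\gamma)$ of such an observer (Theorem \ref{rigid}). Together with Theorem \ref{main}, this determines all geodesic observers in these models for which the conclusion of \cite{klein} holds.

The Fermi map of a moving observer can nevertheless be a diffeomorphism on all of $\D$. Theorem \ref{moving} gives conditions for this and identifies the image. If the matter obeys the strong energy condition and $\Lambda\ge0$, the answer is a single number. By Theorem \ref{critical}, $\Phi$ is a diffeomorphism onto its image if and only if
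\begin{equation}\label{pc}
p\le p_c\equiv\int_0^\infty\left(1-\frac{\sqrt{\Lambda/3}}{H}\right)da ,
\end{equation}
where the Hubble parameter $H$ is regarded as a function of $a$. In the flat $\Lambda$CDM model with $\Omega_M=0.3$, the threshold corresponds to a present peculiar speed of about $0.545$ times the speed of light.

Notation is fixed in Section 2, and Section 3 contains the basic identity for spacelike geodesics. Comoving observers are treated in Section 4. Sections 5 and 6 concern moving observers, Section 7 derives \eqref{pc}, and Section 8 summarizes what remains open.

\section{Notation}

Let $\Sigma$ be Euclidean or hyperbolic 3-space, with curvature $k=0$ or $-1$, metric $g_\Sigma$ and distance $d$. We work on $\M=(t_-,\infty)\times\Sigma$, where $t_-\ge-\infty$, with
\begin{equation}
g=-dt^2+a^2(t)\,g_\Sigma .
\end{equation}
Put $S_0(\chi)=\chi$ and $S_{-1}(\chi)=\sinh\chi$.

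\begin{definition}
The scale factor is \emph{expanding} if it is $C^2$, with $a>0$ and $\dot a>0$. It has a \emph{big bang} if also $t_-=0$ and $a(0^+)=0$.
\end{definition}

All scale factors below are expanding. Diffeomorphisms are understood to be $C^1$, and they are smooth when $a$ is. Let $b$ be the inverse function of $a$, let $H=\dot a/a$, and let $R(y)=1/H(b(y))$. Let $\eta(t)$ be a primitive of $1/a$, with limit $\eta_\infty\le\infty$ as $t\to\infty$, and set
\begin{equation}
\hor(t)=\int_t^\infty\frac{du}{a(u)}=\eta_\infty-\eta(t).
\end{equation}
The event $(t_0,x_0)$ chronologically precedes $(t_1,x_1)$ exactly when $d(x_0,x_1)<\eta(t_1)-\eta(t_0)$. Thus a comoving observer $\beta(\tau)=(\tau,o)$ has
\begin{equation}
I^-(\beta)=\{(t,x):d(x,o)<\hor(t)\}.
\end{equation}
This is the region inside the event horizon, and it equals $\M$ if $\eta_\infty=\infty$.

\begin{definition}
A \emph{Fermi chart} is an open subset of $\D$, containing the zero section $\{v=0\}$, that $\Phi$ maps diffeomorphically onto an open subset of $\M$, called the \emph{domain} of the chart. The chart is \emph{maximal} if it lies in no larger Fermi chart, and \emph{complete} if it equals $\D$.
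\end{definition}

Recall that $\Phi$ is always a local diffeomorphism at points of the zero section.

\section{Spacelike Geodesics and Event Horizons}

Each geodesic of $\M$ lies in a totally geodesic surface $\Pi=(t_-,\infty)\times c(\mathbb R)$, where $c(r)$ is a unit speed line of $\Sigma$. The metric on $\Pi$ is $-dt^2+a^2dr^2$. Along a spacelike geodesic with arc length $\rho$ and increasing $r$, there is a constant $A>0$ such that
\begin{equation}\label{geo}
r'=\frac{A}{a^2},\qquad (at')^2=A^2-a^2,\qquad t''=-\frac{A^2\dot a}{a^3}<0,
\end{equation}
where primes denote $d/d\rho$. If $A<\sup a$, the geodesic is therefore an arch. Its apex is at time $b(A)$, and both legs descend to $t_-$. Between time $t$ and the apex, the change in $r$ and the arc length are
\begin{equation}
X(t,A)=\int_t^{b(A)}\frac{A\,du}{a\sqrt{A^2-a^2}},\qquad
L(t,A)=\int_t^{b(A)}\frac{a\,du}{\sqrt{A^2-a^2}} .
\end{equation}
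Under an integral sign, $a$ means $a(u)$. These are the integrals used in \cite{KR,klein}. Put $L_*(A)=\lim_{t\to t_-}L(t,A)$, so that $\rad=L_*(a(\tau))$.

\begin{lemma}\label{key}
The functions $X$ and $L$ are $C^1$ for $a(t)<A<\sup a$, and they extend continuously by zero to $A=a(t)$. The derivative $\partial_AX$ is strictly increasing in $t$. If $a$ is integrable near $t_-$, then $L_*$ is finite and $C^1$, and
\begin{equation}\label{identity}
A\,\partial_AX(t,A)=\partial_AL(t,A)=L_*'(A)+A\int_{t_-}^t\frac{a\,du}{(A^2-a^2)^{3/2}} .
\end{equation}
Otherwise $L_*\equiv\infty$, and $\partial_AX\to-\infty$ as $t\to t_-$.
\end{lemma}

\begin{proof}
Substituting $a(u)=A\sin\psi$ and writing $\psi_0=\arcsin(a(t)/A)$ gives
\begin{equation}\label{psi}
X=\int_{\psi_0}^{\pi/2}\frac{R(A\sin\psi)}{A\sin^2\psi}\,d\psi,\qquad
L=\int_{\psi_0}^{\pi/2}R(A\sin\psi)\,d\psi .
\end{equation}
Since $R$ is $C^1$, the first assertion follows. By Tonelli's theorem,
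\begin{equation}\label{action}
\int_{a(t)}^AX(t,B)\,dB=\int_t^{b(A)}\frac{\sqrt{A^2-a^2}}{a}\,du=AX(t,A)-L(t,A).
\end{equation}
Differentiating in $A$ gives $A\,\partial_AX=\partial_AL$. For $\tilde t<t$,
\[
L(\tilde t,A)=L(t,A)+\int_{\tilde t}^t\frac{a\,du}{\sqrt{A^2-a^2}},
\]
and hence
\[
\partial_AL(\tilde t,A)=\partial_AL(t,A)-A\int_{\tilde t}^t\frac{a\,du}{(A^2-a^2)^{3/2}} .
\]
This proves the monotonicity in $t$. The denominators in these two integrals are bounded above and away from zero, locally uniformly in $A$ and uniformly in $\tilde t$. The remaining assertions follow on letting $\tilde t\to t_-$.
\end{proof}

\begin{lemma}\label{horizon}
For each $t$, the range of $X(t,\cdot)$ contains $[0,\hor(t))$. If $X(t,\cdot)$ is strictly increasing, the range equals this interval.
\end{lemma}

\begin{proof}
The first statement follows from $X(t,A)\ge\eta(b(A))-\eta(t)$ and continuity. For the second we may assume $\hor(t)<\infty$, which forces $a$ to be unbounded. The middle expression in \eqref{action} is at most $A\hor(t)$. Dividing by $A$ and letting $A\to\infty$ shows that the limit of the increasing function $X(t,\cdot)$ is at most $\hor(t)$.
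\end{proof}

\section{Maximal Fermi Charts for Comoving Observers}

A geodesic orthogonal to $\beta$ at $\beta(\tau)$ starts at its apex, so $A=a(\tau)$. Off the zero section, $\D$ therefore has coordinates $(\tau,t,\omega)$, where $t_-<t<\tau$ and $\omega$ is a unit vector in $T_o\Sigma$. In these coordinates,
\begin{equation}\label{Phi}
\Phi(\tau,t,\omega)=\big(t,\ \exp_o(X(t,a(\tau))\,\omega)\big).
\end{equation}
Since $\exp_o$ is a diffeomorphism onto $\Sigma$, the map $\Phi$ is injective exactly when every $X(t,\cdot)$ is injective. It is regular at $(\tau,t,\omega)$ exactly when $\partial_AX(t,a(\tau))\ne0$.

The following construction imitates the region inside a Riemannian cut locus. Let $\D_0$ consist of the zero section and those $(\tau,t,\omega)$ for which, with $A=a(\tau)$,
\begin{equation}\label{record}
\partial_AX(t,A)>0\quad\text{and}\quad X(t,B)<X(t,A)\ \text{ for all }B\in[a(t),A).
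\end{equation}

\begin{theorem}\label{always}
For every expanding scale factor, $\D_0$ is a maximal Fermi chart for $\beta$, and it is star-shaped in each fiber. Its domain contains almost every point of $\Phi(\D)$, and $\Phi(\D)\supseteq I^-(\beta)$.
\end{theorem}

\begin{proof}
We first check that $\D_0$ is open. Near a point satisfying \eqref{record}, the inequality $\partial_AX>0$ handles values of $B$ close to $A$, and compactness handles the others. If $(\tau,t,\omega)$ is close to a point of the zero section, then so is $(\tilde\tau,t,\omega)$ for all $t<\tilde\tau\le\tau$. Hence $\partial_AX(t,\cdot)$ has no zero on $(a(t),A]$. It must be positive there, and \eqref{record} holds.

By \eqref{Phi} and \eqref{record}, $\Phi$ is regular and injective on $\D_0$. By Lemma \ref{key}, both $\partial_AX(t,A)$ and $X(t,A)-X(t,B)$, for $B<A$, are strictly increasing in $t$. So \eqref{record} persists as $t$ increases toward $\tau$, which means that $\D_0$ is star-shaped.

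Fix $t$. If a positive regular value of $X(t,\cdot)$ is first attained at $A$, then \eqref{record} holds. Sard's theorem in one variable and Fubini's theorem now show that $\Phi(\D)\setminus\Phi(\D_0)$ has measure zero. Lemma \ref{horizon} gives $\Phi(\D)\supseteq I^-(\beta)$.

Finally, suppose a Fermi chart $\D'\supset\D_0$ contains a point at which \eqref{record} fails. Decrease $t$ slightly. By the strict monotonicity just used, we reach a point of $\D'$ with $X(t,B)>X(t,A)$ for some $B<A$. This is an open condition, so $\D'\setminus\D_0$ contains a nonempty open set. Its image is open and disjoint from $\Phi(\D_0)$, which contradicts the preceding paragraph.
\end{proof}

\begin{theorem}\label{main}
For an expanding scale factor and a comoving observer $\beta$, the following are equivalent.
\begin{enumerate}
\item[(a)] The radius $\rad$ is finite and nondecreasing in $\tau$.
\item[(b)] $\Phi$ is injective.
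\item[(c)] $\Phi$ is a local diffeomorphism.
\item[(d)] $\Phi$ is a diffeomorphism from $\D$ onto $I^-(\beta)$.
\item[(e)] $I^-(\beta)$ is the domain of a maximal Fermi chart.
\end{enumerate}
\end{theorem}

\begin{proof}
If (a) holds, then $\partial_AX>0$ everywhere by \eqref{identity}, and (d) follows from \eqref{Phi} and Lemma \ref{horizon}. Clearly (d) implies (b), (c) and (e).

Either (b) or (c) makes each $X(t,\cdot)$ monotone. This function is positive and vanishes at the left endpoint, so $\partial_AX\ge0$. Letting $t\to t_-$ in Lemma \ref{key} shows that $L_*$ is finite and $L_*'\ge0$, which is (a).

It remains to deduce (b) from (e). Let $\D'$ be the chart in (e), and fix $t$ and $\omega$. Lift the segment $(t,\exp_o(\chi\omega))$, $0\le\chi<\hor(t)$, to $\D'$. The lift defines a continuous injective function $\tau(\chi)$ with $\tau(0)=t$. This function is increasing, with range $[t,\tau_*)$ say, and $X(t,a(\tau(\chi)))=\chi$. Since $\Phi$ is regular on $\D'$, condition \eqref{record} holds along the lift. Thus $\D'\subseteq\D_0$, and maximality gives $\D'=\D_0$.

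Suppose $\tau_*<\infty$ for some $t$ and $\omega$. Then $X(t,a(\tau_*))=\hor(t)$. The integrand defining $X$ exceeds $1/a$, so $X(\tilde t,a(\tau_*))>\hor(\tilde t)$ for all $\tilde t<t$. Hence $\Phi(\D)$ contains a nonempty open set outside $I^-(\beta)=\Phi(\D_0)$, contrary to Theorem \ref{always}. So $\tau_*=\infty$ always, and $\D'=\D$.
\end{proof}

\begin{remark}\label{recover}
If $H$ is nonincreasing, then $R$ is nondecreasing, and (a) is immediate from \eqref{psi}. Both \eqref{klein} and $\ddot a\le0$ imply $\dot H\le0$, so Theorem \ref{main} contains the chart theorems of \cite{KR,BHK,klein}. The proofs in this section apply unchanged when $\Sigma$ is any Cartan-Hadamard manifold.
\end{remark}

\begin{example}
For $m,\nu>0$ and $0<\epsilon<1$, define a smooth big bang scale factor by
\[
t=\int_0^{a(t)}\frac{R(y)}{y}\,dy,\qquad R(y)=y^m\big(1+\epsilon\cos(\nu\log y)\big).
\]
There is an event horizon when $m<1$. We have
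\[
\frac{a\ddot a}{\dot a^2}=1-\frac{aR'(a)}{R(a)}
=1-m+\frac{\epsilon\nu\sin(\nu\log a)}{1+\epsilon\cos(\nu\log a)} .
\]
Put
\[
G(z)=\int_0^{\pi/2}\sin^z\psi\,d\psi=\frac{\sqrt\pi\,\Gamma(\frac{z+1}{2})}{2\,\Gamma(\frac z2+1)} .
\]
By \eqref{psi}, $L_*(A)=A^mG(m)+\epsilon\operatorname{Re}\big(A^{m+i\nu}G(m+i\nu)\big)$. Condition (a) therefore reads
\[
\epsilon\,|m+i\nu|\,|G(m+i\nu)|\le m\,G(m).
\]
As $\nu\to\infty$, Stirling's formula gives $|G(m+i\nu)|\sim\sqrt{\pi/(2\nu)}$, so $\epsilon$ may be of order $\nu^{-1/2}$. Then $a\ddot a/\dot a^2$ reaches values of order $\sqrt\nu$ at arbitrarily early and arbitrarily late times, and yet (d) holds. On the other hand, with $\nu=1$ and $m$ small compared to $\epsilon$, condition (a) fails although $a\ddot a/\dot a^2\le1+\epsilon/(1-\epsilon)$.

Thus no fixed upper bound on $a\ddot a/\dot a^2$ is necessary, and no bound larger than $1$ is sufficient.
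\end{example}

\section{Spacelike Geodesics and Moving Observers}

From now on $a$ is smooth and has a big bang. A timelike geodesic $\gamma$ that is not comoving lies in a unique surface $\Pi$. It satisfies
\begin{equation}\label{observer}
\dot\gamma=\frac{\sqrt{a^2+p^2}}{a}\,\partial_t+\frac{p}{a^2}\,\partial_r
\end{equation}
for a constant $p>0$, its \emph{momentum}. Its peculiar speed is $p/\sqrt{a^2+p^2}$, and we may take its proper time to range over $(0,\infty)$. We write $\gamma$ as a graph $r=r_\gamma(t)$.

Within $\Pi$, two geodesics leave $\gamma$ orthogonally at each time $t_1$, and both have $A^2=a^2(t_1)+p^2$. Along the \emph{forward} one, $r$ increases and initially $at'=p$. Along the \emph{backward} one, both $r$ and $t$ decrease.

\begin{theorem}\label{rigid}
If $p>0$, no Fermi chart for $\gamma$ has a domain containing $I^-(\gamma)$.
\end{theorem}

\begin{proof}
For $a(t_0)<p/2$ put
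\[
\delta(t_0)=\int_0^{t_0}\left[\frac{p}{\sqrt{p^2-a^2}}-\frac{p}{\sqrt{p^2+a^2}}\right]\frac{du}{a}.
\]
The bracket is positive and $O(a^2)$, so $\delta(t_0)\to0$ as $t_0\to0$. Meanwhile, for $t_0<1$, the quantity $\eta(1)-\eta(t_0)-\big(r_\gamma(1)-r_\gamma(t_0)\big)$ is positive and increases as $t_0$ decreases. So for small $t_0$, the segment
\[
q_y=(t_0,\,r_\gamma(t_0)+y),\qquad 0\le y\le\delta(t_0),
\]
lies in $I^-(\gamma)$.

Suppose this segment lies in the domain of a Fermi chart. For $y>0$ the chart supplies a geodesic from $\gamma$ to $q_y$, orthogonal to $\gamma$ and continuous in $y$. It lies in $\Pi$, because two points of $\Sigma$ lie on only one line. It is a forward geodesic, because backward ones stay in $\{r<r_\gamma(t)\}$.

Since $A>p>a(t_0)$, the derivative $t'$ does not vanish at $q_y$. It is positive for small $y$, and hence for all $y$. By concavity the geodesic ascends all the way from its initial time $t_1$ to $t_0$. Therefore
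\[
y=\int_{t_1}^{t_0}\left[\frac{A}{\sqrt{A^2-a^2}}-\frac{p}{\sqrt{p^2+a^2}}\right]\frac{du}{a}<\delta(t_0).
\]
This is false for $y=\delta(t_0)$.
\end{proof}

For the rest of the paper, \emph{$a$ is also assumed unbounded}. Let $\sigma$ be a spacelike geodesic as in \eqref{geo}, lying in some surface $\Pi$. Its future unit normal in $\Pi$ is the parallel field
\[
e=\frac Aa\,\partial_t+\frac{t'}{a}\,\partial_r .
\]
The surface $\Pi$ is the fixed set of a group $O(2)$ of isometries. The Jacobi equation for fields normal to $\sigma$ consequently splits into $y''+K_0y=0$ for fields $ye$, and $y''+K_1y=0$ for fields $yE$ with $E$ parallel and normal to $\Pi$.

Translations along $c$ give the solution $y=at'$ of the first equation. Rotations about $c(r_0)$ give the solution $y=aS_k(r-r_0)$ of the second. Differentiating these twice by means of \eqref{geo} yields
\begin{equation}\label{K}
K_0=\frac{\ddot a}{a},\qquad K_1-K_0=\frac{A^2}{a^2}\left(\frac{k}{a^2}-\dot H\right).
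\end{equation}

Suppose $\sigma$ starts at time $t_1$ with $at'=s\in\mathbb R$. Write $a_1=a(t_1)$, so that $A=\sqrt{a_1^2+s^2}$. The length of $\sigma$ from its starting point to the big bang is
\begin{equation}\label{ell}
\ell_s(t_1)=L_*(A)+\operatorname{sgn}(s)L(t_1,A)
=\int_0^{\frac\pi2+\arcsin\frac sA}R(A\sin\psi)\,d\psi .
\end{equation}
By Lemma \ref{key}, this is a $C^1$ function of $t_1$, and $\ell_0$ is the comoving radius. Let $N(\rho)$ be the solution along $\sigma$ of
\begin{equation}\label{N}
N''+K_0N=0,\qquad N(0)=1,\quad N'(0)=0 .
\end{equation}

\begin{lemma}\label{lapse}
If $\dot\ell_s(t_1)\ge0$, then $N>0$ on $[0,\ell_s(t_1))$. If $\dot\ell_s(t_1)<0$, then $N$ takes negative values on this interval.
\end{lemma}

\begin{proof}
Since $(at')'=-\dot a$, the Wronskian of $N$ and $at'$ gives
\[
at'N'+\dot aN=\dot a(t_1)>0 .
\]
At a first zero of $N$ we have $N'\le0$, so $t'<0$ there. Hence $N>0$ as long as $t'\ge0$.

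Now vary $\sigma$ through the geodesics orthogonal to the timelike geodesic with initial velocity $e$. This timelike geodesic satisfies \eqref{observer} with $s$ in place of $p$, so $s$ is constant in the variation. In terms of its proper time $\tau$, the variation field is $Ne$, and
\[
\frac{dt_1}{d\tau}=\frac{A}{a_1},\qquad \frac{dA}{d\tau}=\dot a(t_1).
\]
On the descending leg, time $t$ is reached at arc length
\[
\rho(\tau,t)=\ell_s(t_1)-\int_0^t\frac{a\,du}{\sqrt{A^2-a^2}} .
\]
Holding $t$ fixed, we have $NA/a+t'\partial_\tau\rho=0$, where $t'=-\sqrt{A^2-a^2}/a$. Hence
\begin{equation}\label{Nformula}
\frac{N}{\sqrt{A^2-a^2(t)}}=\frac{\dot\ell_s(t_1)}{a_1}+\dot a(t_1)\int_0^t\frac{a\,du}{(A^2-a^2)^{3/2}} .
\end{equation}
The integral is positive and tends to zero with $t$. Both assertions follow.
\end{proof}

For $s=0$, $N^2$ is the coefficient $-g_{\tau\tau}$ of the Fermi metric. The limit $t\to0$ in \eqref{Nformula} then expresses the lightlike character of the big bang found in \cite{KRe}.

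Connecting geodesics and conjugate points in these spacetimes were studied in general by Flores and S\'anchez \cite{FS}. Turning points and maximal separations are discussed in \cite{CRHK}. We need the following version, which we prove directly. Let $\mathcal S$ be the open set of pairs of events $(t_0,x_0)$, $(t_1,x_1)$ with
\begin{equation}\label{S}
|\eta(t_1)-\eta(t_0)|<d(x_0,x_1)<\hor(t_0)+\hor(t_1).
\end{equation}

\begin{lemma}\label{connect}
Suppose $\ell_0$ is nondecreasing. Two events are joined by a nonconstant spacelike geodesic if and only if the pair lies in $\mathcal S$. This geodesic is unique, has no conjugate points, and depends smoothly on its endpoints.
\end{lemma}

\begin{proof}
Let $t_<$ and $t_>$ be the smaller and larger of $t_0,t_1$. A connecting geodesic projects onto the segment from $x_0$ to $x_1$, and
\begin{equation}\label{branches}
d(x_0,x_1)=X(t_<,A)\pm X(t_>,A),\qquad A\ge a(t_>).
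\end{equation}
The plus sign occurs when the geodesic passes through its apex. Conversely, each solution of \eqref{branches} gives a connecting geodesic, and the two signs give the same one when $A=a(t_>)$.

By Lemmas \ref{key} and \ref{horizon}, the sum in \eqref{branches} increases strictly from $X(t_<,a(t_>))$ to $\hor(t_0)+\hor(t_1)$. If $t_<<t_>$, the difference equals
\[
\int_{t_<}^{t_>}\frac{A\,du}{a\sqrt{A^2-a^2}},
\]
which decreases strictly from the same initial value to $\eta(t_>)-\eta(t_<)$. If $t_0=t_1$, only the sum is relevant, and it starts from zero. This proves existence and uniqueness.

Apply Lemma \ref{lapse} with $s=0$ to both legs, starting at the apex. This gives a positive solution of $y''+K_0y=0$ on the whole arch. By Sturm's separation theorem, no nontrivial solution has two zeros. The same holds for $y''+K_1y=0$, because $aS_k(r-r_0)$ vanishes only at $r=r_0$. So there are no conjugate points. Smooth dependence follows from the inverse function theorem and uniqueness.
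\end{proof}

\section{Maximal Fermi Charts for Moving Observers}

The null energy condition is the inequality
\begin{equation}\label{nec}
\dot H\le k/a^2 ,
\end{equation}
which for $k=0$ is the same as \eqref{klein}. It implies that $R$ is nondecreasing. By \eqref{ell}, $\ell_s$ is then nondecreasing for every $s\le0$.

We say that there is a \emph{particle horizon} if $1/a$ is integrable at $0$. In that case we normalize $\eta(0^+)=r_\gamma(0^+)=0$ and define the following subset of the surface $\Pi$ containing $\gamma$:
\begin{equation}\label{Z}
Z_\gamma=\big\{(t,c(r)):\ a(t)\le p,\ \ |r-X(0,p)|\le X(t,p)\big\}.
\end{equation}
It is the region under the spacelike arch with $A=p$ that leaves the big bang at the same place and in the same direction as $\gamma$.

\begin{theorem}\label{moving}
Let $a$ be a smooth, unbounded, expanding scale factor with a big bang, and let $\gamma$ have momentum $p>0$.
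\begin{enumerate}
\item[(a)] If $\ell_p$ fails to be nondecreasing, then $\Phi$ is neither injective nor a local diffeomorphism.
\item[(b)] If \eqref{nec} holds and $\ell_s$ is nondecreasing for every $s\in(0,p]$, then $\Phi$ is a diffeomorphism from $\D$ onto an open subset of $I^-(\gamma)$. If there is also a particle horizon, then
\[
\Phi(\D)=I^-(\gamma)\setminus Z_\gamma .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), restrict $\Phi$ to the forward geodesics. This gives a map from a connected open set of pairs $(\tau,\rho)$ into $\Pi$, with partial derivatives $Ne$ and $\sigma'$. By Lemma \ref{lapse}, its Jacobian takes both signs, so it has a critical point. It is not injective either, since a continuous injection of a connected planar domain has the same local degree at every point.

For (b), note that $\ell_s$ is nondecreasing for all $s\le p$, so Lemma \ref{connect} applies. Fix an event $q=(t_0,x_0)$ not on $\gamma$. Write $\gamma(\tau)=(t_1,x_1)$, and abbreviate
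\[
\eta=\eta(t_1),\qquad \eta_0=\eta(t_0),\qquad d=d(x_0,x_1).
\]
Condition \eqref{S} for the pair $q,\gamma(\tau)$ becomes
\begin{equation}\label{J}
\eta-d<\eta_0<\eta+d<2\eta_\infty-\eta_0 .
\end{equation}
Since $\gamma$ is timelike, both $\eta-d$ and $\eta+d$ are strictly increasing in $\tau$. So \eqref{J} defines an open interval $J$, possibly empty.

For $\tau\in J$, let $\sigma$ be the spacelike geodesic from $\gamma(\tau)$ to $q$, let $f(\tau)$ be its length, and let $s$ be its initial value of $at'$. Let $\vartheta$ be the angle between the spatial directions of $\sigma$ and $\gamma$ at $x_1$. The first variation formula gives
\begin{equation}\label{first}
\frac{df}{d\tau}=-g(\sigma'(0),\dot\gamma)=\frac{s\sqrt{a_1^2+p^2}-Ap\cos\vartheta}{a_1^2},
\qquad A=\sqrt{a_1^2+s^2}.
\end{equation}
The preimages of $q$ under $\Phi$ thus correspond exactly to the critical points of $f$.

\medskip\noindent\emph{Step 1: every critical point is a nondegenerate maximum.}
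We use a Hessian comparison of the kind developed in \cite{AH,AB}. At a critical point, \eqref{first} gives $s^2(a_1^2+p^2)\le p^2(a_1^2+s^2)$, that is, $|s|\le p$. So by Lemma \ref{lapse}, the solution $N$ of \eqref{N} is positive along $\sigma$.

Since $\dot\gamma\perp\sigma'(0)$, we may write $\dot\gamma=\cosh\phi\;e+\sinh\phi\;E$. Here $E$ is a parallel unit field along $\sigma$, normal to the surface containing $\sigma$. The Jacobi field obtained by moving the initial point along $\gamma$, with $q$ fixed, is
\[
Y=\cosh\phi\;y_0\,e+\sinh\phi\;y_1E,
\]
where $y_i''+K_iy_i=0$, $y_i(0)=1$ and $y_i(f)=0$. There are no conjugate points, so $y_i>0$ on $[0,f)$. Since $\gamma$ is a geodesic, differentiating \eqref{first} gives
\[
\frac{d^2f}{d\tau^2}=-g(Y'(0),Y(0))=y_0'(0)+\sinh^2\phi\,\big(y_0'(0)-y_1'(0)\big).
\]
By \eqref{K} and \eqref{nec},
\[
y_0'(0)-y_1'(0)=-\int_0^f(y_0'y_1-y_0y_1')'\,d\rho=-\int_0^f(K_1-K_0)\,y_0y_1\,d\rho\le0 .
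\]
The Wronskian of $N$ and $y_0$ gives $y_0'(0)=N(f)\,y_0'(f)<0$. Hence $d^2f/d\tau^2<0$.

\medskip\noindent\emph{Step 2: $\Phi$ is a diffeomorphism onto its image.}
By Step 1, $f$ has at most one critical point in the interval $J$, so $q$ has at most one preimage. By \eqref{S}, a point of $\gamma$ has only its preimage in the zero section. Thus $\Phi$ is injective.

The critical point is nondegenerate, so the implicit function theorem shows that it persists and depends smoothly on $q$. By Lemma \ref{connect}, so does the corresponding vector $v$. Hence $\Phi$ has a smooth local inverse off $\gamma$, and it has one along $\gamma$ in any case.

\medskip\noindent\emph{Step 3: the image lies in $I^-(\gamma)$.}
Let $\tau$ approach an endpoint $\tau_*\in(0,\infty)$ of $J$. Then $A\to\infty$. Indeed, otherwise \eqref{branches} would pass to the limit along a subsequence, and the distinct events $q$ and $\gamma(\tau_*)$ would form a pair in $\mathcal S$. By \eqref{first}, $df/d\tau$ therefore has the sign of $s$ near $\tau_*$. The sign that occurs in \eqref{branches} is determined by the limits computed in Lemma \ref{connect}. There are three cases.
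\begin{enumerate}
\item[(i)] $\eta-d=\eta_0$ at $\tau_*$, a right endpoint. Here $t_1>t_0$ and the minus sign occurs, so $s<0$.
\item[(ii)] $\eta+d=\eta_0$ at $\tau_*$, a left endpoint. Here $t_1<t_0$, so $s>0$ by concavity.
\item[(iii)] $\eta+d=2\eta_\infty-\eta_0$ at $\tau_*$, a right endpoint. Here the plus sign occurs, so $s>0$.
\end{enumerate}

If $\eta_\infty=\infty$, then $I^-(\gamma)=\M$, because $dr_\gamma/d\eta=p/\sqrt{a^2+p^2}\to0$. Otherwise $x_1$ has a limit $x_\infty$ as $\tau\to\infty$, and
\[
I^-(\gamma)=\{(t,x):d(x,x_\infty)<\hor(t)\}.
\]
If $d(x_0,x_\infty)>\hor(t_0)$, then $J$ is empty or ends as in (iii). In the latter case $f$ is increasing near the right end of $J$, so by Step 1 it has no critical point. Thus $q\notin\Phi(\D)$. Since $\Phi(\D)$ is open, it misses the horizon itself as well.

\medskip\noindent\emph{Step 4: the omitted set.}
Assume there is a particle horizon, and let $q\in I^-(\gamma)\setminus\gamma$. Then $\eta-d=\eta_0$ at some $\tau_*$. At that time $d>0$ and the other two inequalities in \eqref{J} hold. So $J$ is nonempty and ends as in (i). By Step 1, there are just two possibilities. Either $df/d\tau>0$ near the left end of $J$ and $q\in\Phi(\D)$, or $df/d\tau<0$ throughout $J$ and $q\notin\Phi(\D)$.

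If $d(x_0,c(0))<\eta_0$, then $J$ begins as in (ii), so $q\in\Phi(\D)$. Otherwise $J$ begins at $0$. For small $\tau$ we then have $t_1<t_0$, so $s>0$ and $A\ge a(t_0)$. As $\tau\to0$,
\[
\frac{a_1^2}{Ap}\frac{df}{d\tau}
=\sqrt{1-\frac{a_1^2}{A^2}}\,\sqrt{1+\frac{a_1^2}{p^2}}-\cos\vartheta
\ \longrightarrow\ 1-\cos\vartheta_0 ,
\]
where $\vartheta_0$ is the angle at $c(0)$ between $c$ and the segment to $x_0$. If $\vartheta_0\ne0$, then again $q\in\Phi(\D)$.

This leaves the events $q=(t_0,c(r_0))$ with $r_0\ge\eta_0$. Every point of $Z_\gamma$ has this form, since $X(0,p)-X(t_0,p)>\eta_0$. For such $q$ and small $\tau$ we have $\vartheta=0$. By \eqref{first}, $df/d\tau\le0$ exactly when $s\le p$, that is, when $A\le A_1\equiv\sqrt{a_1^2+p^2}$. By the monotonicity of the two branches of \eqref{branches}, this is equivalent to
\begin{equation}\label{under}
a(t_0)\le A_1\quad\text{and}\quad |r_0-r_\gamma(t_1)-X(t_1,A_1)|\le X(t_0,A_1).
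\end{equation}
As $\tau\to0$, we have $A_1\to p$, $r_\gamma(t_1)\to0$ and $X(t_1,A_1)\to X(0,p)$.

If $q\notin\Phi(\D)$, then \eqref{under} holds for all small $\tau$, and the limit shows that $q\in Z_\gamma$. Conversely, suppose an event satisfies both inequalities in \eqref{Z} strictly. If it lies in $I^-(\gamma)$, then \eqref{under} holds for all small $\tau$, so it is not in $\Phi(\D)$. If it lies outside $I^-(\gamma)$, the same conclusion follows from Step 3. Such events are dense in $Z_\gamma$, and $\Phi(\D)$ is open. Hence $\Phi(\D)\cap Z_\gamma=\emptyset$.
\end{proof}

\begin{corollary}
Assume \eqref{nec}. All geodesic observers of momentum at most $p$ have complete Fermi charts if and only if $\ell_s$ is nondecreasing for every $s\in(0,p]$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{moving} with Remark \ref{recover}.
\end{proof}

\begin{remark}
Suppose $\dot a(0^+)=0$, as for $a=t^\alpha$ with $\alpha>1$. Differentiating
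\[
\ell_p(t_1)=2L_*(A)-\int_0^{t_1}\frac{a\,du}{\sqrt{A^2-a^2}},
\]
with $dA/dt_1=a_1\dot a(t_1)/A$, gives $\dot\ell_p(t_1)=a_1\big(o(1)-1/p\big)$ as $t_1\to0$. By Theorem \ref{moving}(a), no moving observer in such a model has a complete Fermi chart, however small the momentum.
\end{remark}

\section{The Critical Momentum}

Let $\Lambda\ge0$ and $h=\sqrt{\Lambda/3}$. By Friedmann's equations, the conditions
\begin{equation}\label{friedmann}
\frac{\ddot a}{a}\le h^2\le\frac{\dot a^2+k}{a^2}
\end{equation}
say that the matter, not counting $\Lambda$, has density $\mu$ and pressure $P$ with $\mu+3P\ge0$ and $\mu\ge0$. Equivalently, the matter has nonnegative density and obeys the strong energy condition. Any mixture of dust and radiation qualifies. Geometrically, \eqref{friedmann} is a sectional curvature bound in the sense of \cite{AH,AB}.

\begin{theorem}\label{critical}
Let $a$ be a smooth, unbounded, expanding scale factor with a big bang that satisfies \eqref{friedmann}. Put
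\[
p_c=\int_0^\infty\big(1-hR(y)\big)\,dy .
\]
Then $p_c=\infty$ if $\Lambda=0$, and $0<p_c<\infty$ if $\Lambda>0$. For an observer $\gamma$ of momentum $p>0$:
\begin{enumerate}
\item[(a)] If $p\le p_c$, then $\gamma$ has a complete Fermi chart. Its domain lies in $I^-(\gamma)$, and it equals $I^-(\gamma)\setminus Z_\gamma$ when there is a particle horizon.
\item[(b)] If $p>p_c$, then $\Phi$ is neither injective nor a local diffeomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Since \eqref{friedmann} implies \eqref{nec}, Theorem \ref{moving} reduces the problem to deciding for which $s>0$ the function $\ell_s$ is nondecreasing.

As long as $N>0$ and $h\rho<\pi/2$, we have
\[
(N'\cos h\rho+hN\sin h\rho)'=(h^2-K_0)N\cos h\rho\ge0 .
\]
So $N/\cos h\rho$ is nondecreasing there, and it follows that $N\ge\cos h\rho>0$ wherever $h\rho<\pi/2$. By Lemma \ref{lapse},
\begin{equation}\label{sturm}
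h\ell_s(t_1)\le\frac\pi2\quad\Longrightarrow\quad\dot\ell_s(t_1)\ge0 .
\end{equation}
This proves the theorem when $h=0$.

Let $h>0$, and put $D=1-hR$. By \eqref{friedmann} and $k\le0$, the function $Q=\dot a^2-h^2a^2$ is nonnegative, and $\dot Q=2\dot a(\ddot a-h^2a)\le0$. Thus
\[
0\le D\le1-h^2R^2=\frac{Q}{\dot a^2}\le\frac{Q}{h^2a^2}.
\]
Consequently $0\le D\le1$ and $D(y)=O(y^{-2})$ as $y\to\infty$, so $p_c<\infty$. Also $p_c>0$, because $H\equiv h$ is incompatible with $a(0^+)=0$.

By \eqref{ell}, for $s>0$,
\[
h\ell_s(t_1)-\frac\pi2=\arcsin\frac sA
-\int_0^A\frac{D(y)\,dy}{\sqrt{A^2-y^2}}-\int_{a_1}^A\frac{D(y)\,dy}{\sqrt{A^2-y^2}} .
\]
Multiply by $A$ and let $t_1\to\infty$, so that eventually $a_1>A/2$. The integrals over $[A/2,A]$ and $[a_1,A]$ contribute $O(1/A)$. By dominated convergence, $A$ times the integral over $[0,A/2]$ tends to $p_c$. Therefore
\begin{equation}\label{asymp}
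\lim_{t_1\to\infty}A\left(h\ell_s(t_1)-\frac\pi2\right)=s-p_c .
\end{equation}

If $s>p_c$, then $h\ell_s$ tends to $\pi/2$ from above, so $\ell_s$ cannot be nondecreasing. This proves (b).

If $0<s<p_c$, then $h\ell_s<\pi/2$ at all late times. By \eqref{sturm}, $h\ell_s$ cannot fall below $\pi/2$ once it has reached that value. Hence $h\ell_s<\pi/2$ at all times. By continuity in $s$, also $h\ell_{p_c}\le\pi/2$ at all times. A second application of \eqref{sturm} shows that $\ell_s$ is nondecreasing for every $s\in(0,p_c]$, which proves (a).
\end{proof}

\begin{example}
For a flat universe containing one fluid and a positive cosmological constant,
\[
H^2=h^2\big(1+(a_*/a)^n\big),
\]
with $n=3$ for dust and $n=4$ for radiation. Condition \eqref{friedmann} holds for $n\ge2$, and there is a particle horizon for $n>2$. Integration by parts and the substitution $w=h^2R^2$ give
\[
p_c=\frac{a_*}{2}\int_0^1w^{\frac1n-\frac12}(1-w)^{-\frac1n}\,dw
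=\frac{a_*}{\sqrt\pi}\,\Gamma\Big(\frac12+\frac1n\Big)\,\Gamma\Big(1-\frac1n\Big).
\]
For dust with $a=1$ today, $a_*=(\Omega_M/\Omega_\Lambda)^{1/3}$ and $p_c\approx0.862\,a_*$. With $\Omega_M=0.3$ and $\Omega_\Lambda=0.7$, we get $p_c\approx0.650$. The corresponding peculiar speed today is $p_c/\sqrt{1+p_c^2}\approx0.545$.
\end{example}

\section{Conclusions}

In a flat or open expanding universe with a big bang, the past of a geodesic observer is the domain of a maximal Fermi chart precisely when the observer is comoving and the radius of the Fermi spaceslices never decreases. Klein \cite{klein} proposed the growth of this radius as a definition of the expansion of space. Theorem \ref{main} shows that the same monotonicity decides whether the spaceslices are disjoint.

For a moving observer, the radius is replaced by the lengths $\ell_s$. In the $\Lambda$CDM model, the Fermi chart is complete exactly up to the momentum $p_c$, and it then omits only the two-dimensional set $Z_\gamma$ from the observer's past.

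Closed universes and scale factors that are not monotone have not been treated. Also, when \eqref{nec} holds but \eqref{friedmann} does not, Theorem \ref{moving} leaves open the case of an individual observer for whom $\ell_p$ is nondecreasing while some $\ell_s$ with $0<s<p$ is not.

\end{document}
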